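# Asymptotically Optimal Constellations for CVQKD over the Pure-Loss Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the secret key rate of the best $N$-state coherent constellation approaches that of Gaussian modulation, for heterodyne detection and reverse reconciliation over a pure-loss channel of transmittance $\tau$. With unconstrained energy, the smallest gap is asymptotic to an explicit constant times $(\ln N)/N$. It is attained by a hexagonal lattice with squared-Bessel probabilities. At mean photon number $n\ge1$, a gap $\varepsilon$ requires $\Theta(\ln^2(1/\varepsilon))$ states, with a coefficient asymptotic to $\sqrt3(1+\sqrt{1-\tau})n/(8\pi)$ for large $n$. The converses cover every geometry and every probability assignment. In the same limits, every rectangular QAM design needs at least 1.25 and 1.81 times as many states, respectively. Amplitude-phase designs with a fixed number of rings saturate below the Gaussian rate.

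**Keywords:** CVQKD, constellation shaping, hexagonal lattice, Fisher information.

## I. Introduction

Continuous-variable quantum key distribution (CVQKD) produces secret keys with coherent states and standard optical receivers. Its reference protocols draw amplitudes from a Gaussian law [1]. A real modulator has finitely many settings, so one must choose a finite set of amplitudes and their probabilities, and accept some loss of key rate.

Dias and Assis [2] studied this choice for the pure-loss channel. They showed numerically that shaped two-ring constellations with eight and sixteen states outperform conventional phase and amplitude-phase keying at unit energy. Multi-ring designs [3], [4] and shaped quadrature amplitude modulation (QAM) [5] have also been studied numerically. Denys, Brown and Leverrier [6] gave a key-rate lower bound for arbitrary constellations on noisy channels. Gauss–Hermite grids approach Gaussian performance with an error exponentially small in $\sqrt N$ [7], [8]. These works show what particular designs achieve. To our knowledge, the optimal dependence of the key rate on $N$ has remained open.

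For the classical Gaussian channel, the corresponding question was posed by Wu and Verdú [9]. Ma, Wu and Yang [10] answered its scalar version up to constants in the exponent. The closest work to our converse is that of Barletta and Dytso [11]. Using characteristic functions and the Fejér kernel, they bound the Fisher information of a scalar $N$-component Gaussian mixture below by a multiple of $(\ln N)/N^2$. Their bound in the plane has order $1/N$.

This paper optimizes the key rate of [2] over all constellations, asymptotically in $N$. We give constructions and converses with matching constants, and we prove that fixed-ring and QAM families fall strictly short of them. The main step is to compare the key-rate gap with a Fisher information. The sharp constant comes from measuring a weighted photon-number parity on the eavesdropper's mode.

Section II describes the protocol and bounds its key rate. Section III presents the constellations and the main results. Section IV concludes, and the Appendix proves the lemmas.

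## II. Protocols with a Finite Constellation

We identify $\mathbb C$ with $\mathbb R^2$ and use natural logarithms. Put
$$\varphi_v(z)=\frac{e^{-|z|^2/v}}{\pi v},\qquad \hat f(k)=\int f(z)e^{-ik\cdot z}d^2z,\qquad \mathcal J(f)=\int|\nabla\sqrt f|^2 .$$
Then $\varphi_v*\varphi_w=\varphi_{v+w}$ and $\hat\varphi_v(k)=e^{-v|k|^2/4}$. The functional $\mathcal J$ is one quarter of the Fisher information. We write $h$ for binary entropy and $g(x)=(x+1)\ln(x+1)-x\ln x$.

Fix $\tau\in(0,1)$ and let $\lambda=1-\tau$. Alice draws $A$ from a law $P$ and sends the coherent state $|A\rangle$. A *constellation* is a finitely supported $P$, and its *energy* is $\mathbb E|A|^2$. Eve keeps the lost mode $E$, in the state $|\sqrt\lambda A\rangle$, and attacks collectively. Let $B_s$ be $A$ plus independent noise of density $\varphi_{1/s}$. Bob's rescaled heterodyne outcome is $B=B_\tau$.

### A. The Key Rate and Its Gaussian Benchmark

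As in [2], the rate with ideal reverse reconciliation is
$$K(P)=I(A;B)-\chi(B;E)=I(A;B|E).\tag{1}$$
The second equality holds because $B$ and $E$ are independent given $A$. In particular, $0\le K(P)\le\ln(1+\mathbb E|A|^2)$.

If a classical variable $T$ is independent of $BE$ given $A$, the chain rule gives
$$\mathbb E\,K(P_{A|T})=K(P)-I(T;B|E),\qquad 0\le I(T;B|E)\le I(T;BE).\tag{2}$$
Thus $K$ is concave.

Write $\gamma=s+\lambda/\theta$. Gaussian modulation $P=\varphi_n$ has rate
$$K_G(n)=\ln(1+\tau n)-g(\lambda n)+g\Big(\frac{\lambda n}{1+\tau n}\Big)=\int_0^\tau\!\!\int_0^1\frac{d\theta\,ds}{\gamma+1/n}.\tag{3}$$
The integral form is checked by differentiating in $\tau$ with $\lambda$ held fixed. As $n\to\infty$, the rate increases to $K_G(\infty)=\tau^{-1}\ln(1/\lambda)-1$.

Our results involve two constants:
$$\zeta=1+\sqrt\lambda,\qquad b=\int_0^\tau\!\!\int_0^1\frac{d\theta\,ds}{\gamma^2}=\frac1{2\lambda}-\frac1\tau+\frac{\lambda}{\tau^2}\ln\frac1\lambda .$$

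### B. Fisher Information Bounds

**Lemma 1.** Every compactly supported $C^1$ density $q$ satisfies $K(q)\ge K_G(\infty)-b\,\mathcal J(q)$.

**Lemma 2.** Fix $n\in(0,\infty]$ and $s_0\in(0,\tau)$, and put $t=s_0+1/n$. For real $u$ with $u^2<1+t/\lambda$, define
$$\frac1{v_1}=t+\lambda(1-u),\qquad \frac1{v_2}=t+\lambda(1-u^2),\qquad b_{n,s_0}=\int_{s_0}^\tau\!\int_0^1\frac{d\theta\,ds}{(\gamma+1/n)^2}.$$
Let $P$ be a constellation of energy at most $n$. Put $\mu=P/\varphi_n$, $f_v=\mu*\varphi_v$ and $W=\varphi_{n-1/t}$, with the convention $\varphi_\infty=1$. Then
$$K_G(n)-K(P)\ge b_{n,s_0}\frac{tv_1^2}{4v_2}\int W\,\frac{|\nabla f_{v_1}|^2}{f_{v_2}}.\tag{4}$$
In particular, $u=1$ gives
$$K_G(n)-K(P)\ge b_{n,s_0}\int W\,\big|\nabla\sqrt{f_{1/t}}\big|^2.\tag{5}$$
Moreover, $Wf_{1/t}$ is the probability density of $s_0B_{s_0}/t$.

Both lemmas are proved in Appendices A and B.

## III. Hexagonal Constellation Design

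Let $\Lambda(\kappa)$ be a hexagonal lattice with spacing $4\pi/(\sqrt3\kappa)$. The shortest nonzero vectors of its dual $\Lambda^*=\{k:k\cdot\Lambda\subset2\pi\mathbb Z\}$ have length $\kappa$. It has $\varrho\kappa^2$ points per unit area, where
$$\varrho=\frac{\sqrt3}{8\pi^2}.$$
Let $j_0=2.4048\ldots$ be the first positive zero of the Bessel function $J_0$. For large $N$, define $\kappa$ and $R$ by
$$\kappa^2=2\zeta\ln N,\qquad \pi(R+1)^2\varrho\kappa^2=N.$$
The *Bessel-shaped hexagonal constellation* with offset $T$ is
$$\mathcal A=(\Lambda(\kappa)+T)\cap\{|\alpha|<R\},\qquad P(\alpha)\propto J_0(j_0|\alpha|/R)^2.\tag{6}$$
For large $N$, the Voronoi cells of its points lie in the disc of radius $R+1$, so it has at most $N$ states.

**Theorem 1 (unconstrained energy).** As $N\to\infty$,
$$K_G(\infty)-\sup_{|\operatorname{supp}P|\le N}K(P)=(1+o(1))\,\frac{\sqrt3\,j_0^2}{4\pi}\,\zeta\,b\,\frac{\ln N}{N}.\tag{7}$$
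The constellation (6) attains (7) for a suitable offset.

Next, let $N(\varepsilon,n)$ be the least size of a constellation with energy at most $n$ and rate at least $K_G(n)-\varepsilon$. Let $\underline N(n)$ and $\overline N(n)$ be the lower and upper limits of $N(\varepsilon,n)/\ln^2(1/\varepsilon)$ as $\varepsilon\to0$.

**Theorem 2 (fixed energy).** For every $n\ge1$,
$$\frac{\sqrt3}{8\pi}\big(\sqrt{1+\tau n}-1\big)^2\le\underline N(n)\le\overline N(n)\le\frac{\sqrt3}{4\pi}\Big(n+1+\sqrt{\lambda n(n+1)}\Big).\tag{8}$$
Furthermore,
$$\lim_{n\to\infty}\frac{\underline N(n)}n=\lim_{n\to\infty}\frac{\overline N(n)}n=\frac{\sqrt3\,\zeta}{8\pi}.\tag{9}$$

The converses use the sharpness of the planar Cohn–Elkies bound [12]: there is a real radial Schwartz function $F$ on $\mathbb R^2$ with
$$F(k)\le0\ \text{ for }|k|\ge1,\qquad \hat F\ge0,\qquad F(0)/\hat F(0)=2/\sqrt3.\tag{10}$$
Reference [12] is a recent preprint with a computer-assisted proof, and only the last 1.2% of our constants depends on it. Indeed, let $j_1$ be the first positive zero of $J_1$. The continuous integrable function $J_1(j_1|k|)^2/(|k|^2(1-|k|^2))$ satisfies the same sign conditions, with ratio $j_1^2/(4\pi)$ [13, Prop. 6.1]. Using it instead multiplies the lower bounds in (7)–(9) by $8\pi/(\sqrt3j_1^2)>0.988$. The constructions and Theorem 3 below do not use (10).

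### A. Achievability

We start from a continuous modulation and condition on the lattice coset of $A$. By (2), this costs at most the information that $BE$ holds about the coset. The idea adapts the flatness factor and dithered shaping of lattice coding [14], [15].

For $m>0$, put
$$\zeta_m=1+1/m+\sqrt{\lambda(1+1/m)}.$$

**Lemma 3.** Let $A$ have density $\varphi_m(\cdot-x)$, let $T=A\bmod\Lambda$, and let $\upsilon$ be the uniform law on $\mathbb C/\Lambda$. Then
$$I(T;BE)\le D(\rho_{TBE}\|\upsilon\otimes\rho_{BE})\le\sum_{k\in\Lambda^*\setminus\{0\}}e^{-|k|^2/(2\zeta_m)}.$$

The proof is in Appendix C. By joint convexity of relative entropy, the bound also holds for mixtures over $x$. For $\Lambda(\kappa)$, the sum is $O(e^{-\kappa^2/(2\zeta_m)})$ as $\kappa\to\infty$, uniformly in $m\ge1$.

*Achievability in Theorem 1.* Let $q$ be the density proportional to $J_0(j_0|\alpha|/R)^2$ on $|\alpha|<R$. Since $\sqrt q$ is the first Dirichlet eigenfunction of the disc, $\mathcal J(q)=j_0^2/R^2$. Priors of this kind are familiar from minimax estimation of a bounded normal mean [16].

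Draw $A$ from $q$ and set $T=A\bmod\Lambda(\kappa)$. Then $P_{A|T}$ is exactly (6). Appendix D deduces from Lemma 3 that $I(T;BE)=O(1/N)$. Lemma 1 and (2) give
$$K_G(\infty)-\mathbb E\,K(P_{A|T})\le bj_0^2/R^2+O(1/N).$$
Since $R^{-2}\sim2\pi\varrho\zeta(\ln N)/N$, some offset has gap at most the right side of (7). ∎

*Achievability in Theorem 2.* We use coarser lattices where the Gaussian has less mass. Fix $m\in[1,n]$ and an integer $M\ge1$, and let $L\to\infty$. Implied constants may depend on $n,m,M,\tau$.

Write $A=U+U'$, with $U\sim\varphi_{n-m}$ and $U'\sim\varphi_m$ independent. If $m=n$, take $U=0$. Define
$$r(U)=\min\Big\{M-1,\Big\lfloor\frac{M|U|^2}{nL}\Big\rfloor\Big\},\qquad \kappa_r^2=2\zeta_mL\Big(1-\frac rM\Big),\qquad \Lambda_r=\Lambda(\kappa_r).$$
Let $T=(T_0,\dots,T_{M-1})$, where $T_{r(U)}=A\bmod\Lambda_{r(U)}$ and the other entries are independent and uniform on their tori. Since $\Pr(r(U)=r)\le e^{-rL/M}$, Lemma 3 and joint convexity give $I(T;BE)=O(e^{-L})$.

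*Energy.* We have $\mathbb E[|A|^2\mid T]=Z_1(T)/Z_0(T)$, where
$$Z_p(T)=\mathbb E_U\Big[\frac1{\varrho\kappa_{r(U)}^2}\sum_{\alpha\in\Lambda_{r(U)}+T_{r(U)}}|\alpha|^{2p}\varphi_m(\alpha-U)\Big]$$
and $T$ is held fixed in the expectation. Apply Poisson summation. The zero frequency contributes $n^p$. The other frequencies contribute at most a constant times
$$\sum_r\mathbb E\big[(1+|U|^2)\mathbf 1_{r(U)=r}\big]\,\kappa_r^2e^{-m\kappa_r^2/4}=O(L^2e^{-L}).$$
Here we used that the expectation is $O(Le^{-rL/M})$ and that $m\zeta_m\ge2$. Thus $\mathbb E[|A|^2\mid T]\le n(1+\delta)$ for all $T$, with $0<\delta=O(L^2e^{-L})$.

*Truncation.* Let $\mathcal G$ be the event that $|U|^2\le nL$, that $|U'|^2\le mL$, and that an independent coin with success probability $1/(1+\delta)$ succeeds. Let $P_T$ be the law of $A\mathbf 1_{\mathcal G}$ given $T$. It is a constellation of energy at most $n$. Put $p_0=\Pr(\mathcal G^c)=O(L^2e^{-L})$.

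Applying (2) to $(T,\mathbf 1_{\mathcal G})$ gives
$$\mathbb E\,K(P_{A|T,\mathbf 1_{\mathcal G}})\ge K_G(n)-I(T;BE)-h(p_0).$$
By Jensen's inequality, $\mathcal G^c$ contributes at most $p_0\ln(1+n/p_0)$ to the left side. By concavity of $K$, $\mathcal G$ contributes at most $\mathbb EK(P_T)$. Hence some $P_T$ has gap $O(L^3e^{-L})$. For small $\varepsilon$, this is below $\varepsilon$ when $L=\ln(1/\varepsilon)+4\ln\ln(1/\varepsilon)$.

*Counting.* For $m=n$ and $M=1$, the support consists of $0$ and the points of one coset in the disc $|\alpha|^2\le nL$. Its size is $(1+o(1))2\pi\varrho n\zeta_nL^2$, which gives the upper bound in (8).

In general, the points used from $\Lambda_r+T_r$ lie within $\sqrt{mL}$ of an annulus of area $\pi nL/M$ and outer radius at most $\sqrt{nL}$. This neighbourhood has area at most $\pi L(n/M+5\sqrt{mn})$. Since $\sum_r(1-r/M)=(M+1)/2$,
$$\overline N(n)\le\pi\varrho\zeta_mn\,(1+1/M)\big(1+5M\sqrt{m/n}\big).$$
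Taking $m=\sqrt n$ and $M=\lceil n^{1/8}\rceil$ gives the upper bound in (9). ∎

### B. Converse

By Lemma 2, a small gap forces a smoothed version of the constellation to be nearly constant locally. The next lemma shows that this requires a high density of states.

Fix $v,w>0$. Let $\mu$ be a nonzero positive measure on a finite set $\mathcal A\subset\mathbb C$, and put $f_v=\mu*\varphi_v$. Call a point $x$ *$\ell$-flat* if
$$(|\nabla f_v|*\varphi_w)(x)\le e^{-\ell/2}f_{v+w}(x).$$

**Lemma 4.** Put $\xi=1/v-1/(v+w)$ and $\phi_a(y)=e^{-y^2/a}/\sqrt{\pi a}$. If $x$ is $\ell$-flat, then
$$\sum_{\alpha\in\mathcal A}\varphi_{(v+w)/2}(\alpha-x)\ge(1-o(1))\,2\varrho\xi\ell,\tag{11}$$
$$\sum_{y\in\operatorname{Re}\mathcal A}\phi_{(v+w)/2}(y-\operatorname{Re}x)\ge(1-o(1))\frac{\sqrt{2\xi\ell}}{2\pi}.\tag{12}$$
The second sum runs over distinct real parts, and the same bound holds for imaginary parts. The errors vanish as $\ell\to\infty$, uniformly in $\mu$ and $x$.

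The proof is in Appendix E. We always apply the lemma with $v=v_1$ from Lemma 2. For $n=\infty$, $\xi$ can then be made arbitrarily close to
$$\tau+\lambda\big(1+\lambda^{-1/2}\big)=\zeta\tag{13}$$
by taking $s_0$ near $\tau$, $u$ near $-\sqrt{1+s_0/\lambda}$, and $w$ large.

We also need a consequence of the Faber–Krahn inequality. If a probability density $f$ has mass at least $1-\delta$ on a set of measure at most $a$, then, as $\delta\to0$,
$$\mathcal J(f)\ge(1-o(1))\frac{\pi j_0^2}{a}\ \text{ on }\mathbb R^2,\qquad \mathcal J(f)\ge(1-o(1))\frac{\pi^2}{a^2}\ \text{ on }\mathbb R.\tag{14}$$
To see this, consider $(\sqrt f-\delta^{1/4}a^{-1/2})_+$. It is positive on a set of measure at most $a(1+\sqrt\delta)$, its $L^2$ norm is at least $\sqrt{1-\delta}-\delta^{1/4}$, and its Dirichlet energy is at most $\mathcal J(f)$. Its Rayleigh quotient is at least the first Dirichlet eigenvalue of the disc or interval of that measure. This proves (14).

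*Converse in Theorem 1.* Let $P$ have at most $N$ states and gap $\Gamma$. We may assume $\Gamma\le(\ln N)^2/N$. Fix $s_0,u,w$ with $v_1+w>1/\tau$. Since $\int f_{v_2}=1$, (4) and Cauchy–Schwarz give $\|\nabla f_{v_1}\|_1=O(\sqrt\Gamma)$.

Let $\Omega$ be the set of $\ell$-flat points for $\ell=\ln N-4\ln\ln N$. Then
$$\int_{\Omega^c}f_{v_1+w}\le e^{\ell/2}\|\nabla f_{v_1}\|_1=O(1/\ln N).$$
Integrating (11) over $\Omega$ gives $|\Omega|\le(1+o(1))N/(2\varrho\xi\ell)$.

Now apply (5) with $s_0$ replaced by $s_1=1/(v_1+w)$, and then (14):
$$\Gamma\ge b_{\infty,s_1}\mathcal J(f_{v_1+w})\ge(1-o(1))\,2\pi\varrho j_0^2\,\xi\,b_{\infty,s_1}\frac{\ln N}N.\tag{15}$$
In the limit (13), $\xi\to\zeta$ and $b_{\infty,s_1}\to b$. This proves (7). ∎

*Converse in Theorem 2.* Take $u=1$ or $u\le-1$ in Lemma 2, so that $v_1\le1/t\le v_2$. Take $w>0$ such that
$$v_1+w>1/t,\qquad n':=n-v_2-w>0.$$
Suppose that $P$ has $N$ states, energy at most $n$, and gap at most $e^{-L}$. Since $\int Wf_{1/t}=1$, (5) and the Gaussian Poincaré inequality give
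$$\int W\big(\sqrt{f_{1/t}}-1\big)^2\le2\operatorname{Var}_W\sqrt{f_{1/t}}=O(e^{-L}).\tag{16}$$

For fixed $0<a\le v_2+w-1/t$, completing the square gives
$$\varphi_a(z-x)\le C\,e^{|x|^2/n'}W(z).\tag{17}$$
By (16), (17) and the triangle inequality in $L^2(\varphi_a(\cdot-x))$,
$$\big(\sqrt{f_{1/t+a}(x)}-1\big)^2=O(e^{-L+|x|^2/n'}).$$
Hence $f_{v_1+w}$ and $f_{v_2+w}$ are uniformly $1+o(1)$ on the disc $|x|^2\le n'(L-\sqrt L)$. On that disc, Cauchy–Schwarz, (17) and (4) give
$$(|\nabla f_{v_1}|*\varphi_w)(x)^2\le f_{v_2+w}(x)\int\frac{|\nabla f_{v_1}(z)|^2}{f_{v_2}(z)}\varphi_w(z-x)\,d^2z=O(e^{-L+|x|^2/n'}).$$
So every such $x$ is $\ell$-flat with $\ell=L-|x|^2/n'-O(1)$. Integrating (11) over the disc yields
$$N\ge(1-o(1))\,\pi\varrho\,\xi n'L^2.$$

For (8), choose $u=1$ and $w=(\sqrt{nt}-1)/t$. Then $\xi n'=(\sqrt{1+s_0n}-1)^2$, and we let $s_0\to\tau$.

For (9), fix $s_0$, $u\in(-\sqrt{1+s_0/\lambda},-1]$ and $w>1/s_0$. These choices are admissible for all large $n$. As $n\to\infty$, $n'/n\to1$ and $\xi$ tends to its value at $n=\infty$. Now use (13). ∎

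### C. Comparison with Ring and QAM Constellations

A *grid constellation of size* $N=N_1N_2$ is any law on $\mathcal A_1+i\mathcal A_2$, where $\mathcal A_1,\mathcal A_2\subset\mathbb R$ have $N_1$ and $N_2$ elements. Spacings and probabilities are arbitrary. This includes the binomial, discrete Gaussian and Gauss–Hermite grids of [5]–[8].

**Theorem 3.**

(a) Fix $n<\infty$ and $M$. Constellations of energy at most $n$ on at most $M$ circles centred at the origin have $K_G(n)-K(P)$ bounded away from zero, whatever their size.

(b) Grid constellations of size $N$ satisfy $K_G(\infty)-K(P)\ge(1-o(1))\,\zeta b\,(\ln N)/N$.

(c) If only grid constellations are allowed, then $\liminf_{n\to\infty}\underline N(n)/n\ge\zeta/8$.

*Proof.* (a) Suppose the gap tends to zero along a sequence. By (16), the density $Wf_{1/t}$ of $s_0B_{s_0}/t$ tends to $W$ in $L^1$. Taking characteristic functions shows that $P\to\varphi_n$ weakly. The distribution function of $|A|$ then converges uniformly to a continuous function. This is impossible, because it always has a jump of at least $1/M$.

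(b) In the converse of Theorem 1, (12) shows that the two coordinate projections of $\Omega$ have lengths at most $(1+o(1))2\pi N_i/\sqrt{2\xi\ell}$. By Cauchy–Schwarz, $\mathcal J(f_{v_1+w})$ is at least the sum of the values of $\mathcal J$ for its two marginals. So (14) gives
$$\mathcal J(f_{v_1+w})\ge(1-o(1))\frac{\xi\ell}2\big(N_1^{-2}+N_2^{-2}\big)\ge(1-o(1))\frac{\xi\ell}N.$$
Conclude as in (15).

(c) In the converse of Theorem 2, integrate (12) along each axis. This gives $N_i\ge(1-o(1))\sqrt{2\xi n'}\,L/4$, and hence $N\ge(1-o(1))\xi n'L^2/8$. Take the same limits as for (9). ∎

Comparing (b) with (7), a grid needs asymptotically at least $4\pi/(\sqrt3j_0^2)>1.25$ times as many states as (6) for the same gap. Comparing (c) with (9), the factor at large fixed energy is at least $\pi/\sqrt3>1.81$.

At the unit energy used in [2], part (a) shows that two-ring designs saturate however many phases are added. By contrast, the upper bound in (8) is below $0.471$ for every $\tau$. Hexagonal constellations of unit energy therefore have gap at most $e^{-1.45\sqrt N}$ for all large $N$.

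## IV. Conclusion

For the pure-loss channel, we have found the leading term of the key-rate loss of the best $N$-state constellation, together with a hexagonal design that attains it. Under an energy constraint, we have found the order of the required number of states, and its exact coefficient in the large-energy limit. Fixed-ring and rectangular designs cannot match these results.

The theorems are asymptotic in $N$ and do not identify the best eight- or sixteen-state constellation. At a given finite energy, the coefficient is only bracketed by (8). Excess noise, imperfect reconciliation and finite block lengths are not treated.

## Appendix

### A. The Key Rate as an Estimation Error

We derive an I-MMSE identity [17] with quantum side information. It combines a conditional de Bruijn identity, in the spirit of [18], with operator-valued estimators, as in [19].

Let $A$ be bounded. Given $A=\alpha$, let $E$ be in a state $\omega_\alpha$ on a fixed finite-dimensional space, independently of $B_s$. For operator-valued functions $X,X'$ of $B_s$ and $\theta\in(0,1)$, define the positive semidefinite form
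$$(X,X')_\alpha=\mathbb E\big[\operatorname{tr}\omega_\alpha\big(\theta X'X^\dagger+(1-\theta)X^\dagger X'\big)\,\big|\,A=\alpha\big].$$
Put $\operatorname{mmse}(s,\theta)=\min_X\mathbb E\|X-A\|_A^2$. We claim that
$$I(A;B_\tau|E)=\int_0^\tau\!\!\int_0^1\operatorname{mmse}(s,\theta)\,d\theta\,ds.\tag{18}$$

Restrict to the support of $\bar\omega=\mathbb E\omega_A$, and write $\partial,\bar\partial$ for Wirtinger derivatives. Put $v=1/s$ and
$$\rho(y)=\mathbb E[\varphi_v(y-A)\omega_A],\qquad G(y)=v\bar\partial\rho(y)=\mathbb E[(A-y)\varphi_v(y-A)\omega_A].$$
Work in an eigenbasis of $\rho(y)$, with eigenvalues $r_i>0$. For $X=y+V(y)$,
$$\mathbb E\|X-A\|_A^2=v+\int\sum_{i,j}\Big[(\theta r_i+(1-\theta)r_j)|V_{ij}|^2-2\operatorname{Re}\overline{V_{ij}}G_{ij}\Big]d^2y.$$
Minimizing each term and integrating over $\theta$ gives
$$\int_0^1\operatorname{mmse}(s,\theta)\,d\theta=v-\int\sum_{i,j}|G_{ij}|^2\frac{\ln r_i-\ln r_j}{r_i-r_j}\,d^2y,\tag{19}$$
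where the quotient means $1/r_i$ if $r_i=r_j$.

On the other hand,
$$I(A;B_s|E)=-\int\operatorname{tr}\rho\ln\rho+\operatorname{tr}\bar\omega\ln\bar\omega-\ln(\pi ev).$$
We have $d\rho/dv=\partial\bar\partial\rho$. After integration by parts, the $v$-derivative of the first term is $\int\operatorname{tr}(\partial\rho\,\bar\partial\ln\rho)$. The divided-difference formula for the derivative of the matrix logarithm, with $d/ds=-v^2d/dv$, shows that $dI/ds$ equals (19).

These operations are justified because $A$ is bounded. Locally uniformly in $v$, $\rho(y)$ lies between $e^{\mp C(1+|y|)}\varphi_v(y)\bar\omega$, and its derivatives have norm at most $e^{C(1+|y|)}\varphi_v(y)$. All integrands therefore have Gaussian decay, and the minimizing $X$ grows at most exponentially. Finally, $0\le I(A;B_s|E)\le I(A;B_s)\to0$ as $s\to0$. This proves (18).

### B. Proofs of Lemmas 1 and 2

Now use the same form on Fock space, with $\omega_\alpha=|\sqrt\lambda\alpha\rangle\langle\sqrt\lambda\alpha|$. Write $\langle X\rangle_\alpha=(1,X)_\alpha$, and define
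$$S=s(B_s-\alpha)+\frac{\sqrt\lambda}\theta(\hat a-\sqrt\lambda\alpha).$$
We have $\partial\omega_\alpha=\sqrt\lambda(\hat a^\dagger-\sqrt\lambda\bar\alpha)\omega_\alpha$ and $(\hat a-\sqrt\lambda\alpha)\omega_\alpha=0$. Differentiating the Gaussian density of $B_s$ as well, we get
$$(S,X)_\alpha=\partial\langle X\rangle_\alpha,\qquad (S,1)_\alpha=0,\qquad \|S\|_\alpha^2=\gamma.\tag{20}$$

*Proof of Lemma 1.* We use the van Trees argument. Truncate $E$ by the channel that keeps the block with at most $d$ photons and replaces its complement by an orthogonal flag. Call the output $E_d$. Its optimal estimator is block diagonal, so it lifts to a Fock-space estimator $X$ with the same error, acting as a scalar on the complement. By (20) and integration by parts,
$$\mathbb E\,(S+\bar\partial\ln q,\;X-A)_A=\int\big[q\,\partial\langle X\rangle_\alpha+(\langle X\rangle_\alpha-\alpha)\,\partial q\big]d^2\alpha=1.$$
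Also $\mathbb E\|S+\bar\partial\ln q\|_A^2=\gamma+\mathcal J(q)$. Cauchy–Schwarz gives
$$\operatorname{mmse}(s,\theta)\ge\frac1{\gamma+\mathcal J(q)}\ge\frac1\gamma-\frac{\mathcal J(q)}{\gamma^2}.$$
By (18), $I(A;B)-\chi(B;E_d)\ge K_G(\infty)-b\mathcal J(q)$. The truncated states converge in trace norm. Lower semicontinuity of relative entropy gives $\chi(B;E)\le\liminf_d\chi(B;E_d)$, and the lemma follows. ∎

*Proof of Lemma 2.* Identity (18) applies on the span of Eve's finitely many states. Compressing a Fock-space estimator to that span cannot increase its error, provided these states lie in the domains of the estimator and its adjoint. Independent randomization cannot beat the minimum. Any such randomized estimator therefore bounds the mmse from above.

Put $\gamma_n=\gamma+1/n$ and take
$$X=\frac{sB_s+\sqrt\lambda\,\hat a/\theta+V}{\gamma_n},\qquad\text{so that}\qquad X-\alpha=\frac{S-\alpha/n+V}{\gamma_n}.$$
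Using (20), the energy constraint and $\partial\varphi_n=-\bar\alpha\varphi_n/n$, we obtain
$$\operatorname{mmse}(s,\theta)\le\frac1{\gamma_n}+\frac1{\gamma_n^2}\int\Big[2\operatorname{Re}\partial\big(\varphi_n\langle V\rangle_\alpha\big)+\varphi_n\|V\|_\alpha^2\Big]d\mu(\alpha).\tag{21}$$

For $s<s_0$, take $V=0$. For $s\ge s_0$, add independent noise to $B_s$ to obtain $B_{s_0}$, and put $Z=s_0B_{s_0}/t$. Completing the square shows that its conditional density satisfies
$$\varphi_n(\alpha)\,p(z|\alpha)=W(z)\varphi_{1/t}(z-\alpha).$$
This proves the last assertion of the lemma.

For a bounded, compactly supported function $\psi$, choose
$$V=\psi(Z)\,\hat D(\sqrt\lambda Z)\,u^{\hat n}\,\hat D(\sqrt\lambda Z)^\dagger,$$
where $\hat D$ is the displacement operator and $\hat n=\hat a^\dagger\hat a$. Coherent states lie in the domains of $V$ and $V^\dagger$. Since $\langle\beta|u^{\hat n}|\beta\rangle=e^{-(1-u)|\beta|^2}$,
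$$\varphi_n\langle V\rangle_\alpha=tv_1\big((\psi W)*\varphi_{v_1}\big)(\alpha),\qquad \varphi_n\|V\|_\alpha^2=tv_2\big((|\psi|^2W)*\varphi_{v_2}\big)(\alpha).$$
The integral in (21) thus equals
$$t\int W\big[-2v_1\operatorname{Re}(\psi\,\partial f_{v_1})+v_2|\psi|^2f_{v_2}\big].$$
Take $\psi=v_1\bar\partial f_{v_1}/(v_2f_{v_2})$ on increasing discs, and zero outside them. The expression decreases to $-\frac{tv_1^2}{4v_2}\int W|\nabla f_{v_1}|^2/f_{v_2}$. Integrating (21) and using (3) and (18) proves (4). ∎

### C. Proof of Lemma 3

The first inequality holds because the relative entropy equals $I(T;BE)+D(P_T\|\upsilon)$. For the second we use a quantum $\chi^2$ computation, a tool applied to constellations in [7].

Condition on $B$. Then $A$ is Gaussian with variance $1/t$, where now $t=\tau+1/m$. After displacing $E$ and translating $T$, we may assume it is centred. With $\eta=t+\lambda=1+1/m$, Eve's state is
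$$\sigma=(t/\eta)(\lambda/\eta)^{\hat n}.$$
The operator-valued density of $TE$ with respect to $\upsilon$ has Fourier coefficients
$$\sigma_k=\int e^{-ik\cdot\alpha}\varphi_{1/t}(\alpha)\,\omega_\alpha\,d^2\alpha,\qquad k\in\Lambda^*.$$
Relative entropy is at most the sandwiched Rényi divergence of order two [20]. By Parseval's identity, it is therefore at most
$$\ln\sum_{k\in\Lambda^*}\|\sigma^{-1/4}\sigma_k\sigma^{-1/4}\|_2^2.$$
The integrals defining these operators converge in trace norm because $\eta>\sqrt{\lambda\eta}$.

The $k$-th term is the integral of $e^{-ik\cdot(\alpha-\alpha')}$ against
$$\varphi_{1/t}(\alpha)\varphi_{1/t}(\alpha')\,\big|\langle\sqrt\lambda\alpha|\sigma^{-1/2}|\sqrt\lambda\alpha'\rangle\big|^2=\frac{t\eta}{\pi^2}\exp\Big(-\frac{\eta-\sqrt{\lambda\eta}}2|\alpha+\alpha'|^2-\frac{\zeta_m}2|\alpha-\alpha'|^2\Big).$$
Since $\eta^2-\lambda\eta=t\eta$, this is a probability density. Under it, $\alpha-\alpha'$ has density $\varphi_{2/\zeta_m}$. So the term equals $e^{-|k|^2/(2\zeta_m)}$. Use $\ln(1+x)\le x$ and average over $B$. ∎

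### D. Coset Information for the Bessel Density

Put $m=\ln N$ and $\delta=\sqrt m/R$. We first approximate $q$ by a mixture of translates of $\varphi_m$.

Write $q(\alpha)=R^{-2}Q(\alpha/R)$. The fixed function $Q$ is $C^1$ and is comparable to $(1-|z|)^2$ in the unit disc. Its second derivatives are bounded and have bounded variation. Put $\Delta=q-q*\varphi_m$. Taylor's formula gives
$$\|\Delta\|_\infty=O(mR^{-4}),\qquad \|\nabla\Delta\|_1=O(mR^{-3}).$$
The function $q'=q+\Delta$ has integral one, and
$$\|q-q'*\varphi_m\|_1=\|\Delta-\Delta*\varphi_m\|_1\le\sqrt m\,\|\nabla\Delta\|_1=O(\delta^3).$$

Its negative part also has mass $O(\delta^3)$. Inside the disc, $q'$ can be negative only in a boundary layer of width $O(\sqrt m)$, where $q'\ge-O(mR^{-4})$. Outside the disc, $q'=-q*\varphi_m$. This has mass $O(\delta^3)$, because $q$ gives mass $O((x/R)^3)$ to a boundary layer of width $x$.

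Thus $\tilde q=(q'_+/\|q'_+\|_1)*\varphi_m$ is at total variation distance $p=O(\delta^3)=O(N^{-3/2}\ln^3N)$ from $q$. Since $\zeta_m=\zeta+O(1/\ln N)$, Lemma 3 gives $I_{\tilde q}(T;BE)=O(1/N)$.

Split each of $q$ and $\tilde q$ into their common part $\min(q,\tilde q)$ and a remainder of mass $p$. Conditioning on which part was drawn changes mutual information by at most $h(p)$. The remainder of $q$ lies in $|\alpha|\le R$, so the Holevo bound limits its information to $g(R^2)$. Hence
$$I_q(T;BE)\le I_{\tilde q}(T;BE)+2h(p)+p\,g(R^2)=O(1/N).\qquad∎$$

### E. Proof of Lemma 4

Translate $\mu$ and multiply it by a constant so that $x=0$ and $f_{v+w}(0)=1$. Put $\Phi=\varphi_{v+w}$. Then $\nu=\Phi\mu$ is a probability measure on $\mathcal A$. The $L^1$ Gaussian Poincaré inequality [21] and flatness give
$$\int|f_v-1|\varphi_w\le C_w\int|\nabla f_v|\varphi_w\le C_we^{-\ell/2}.$$
With $c=w/(v+w)$, we have $\varphi_w(z)\varphi_v(z-\alpha)=\Phi(\alpha)\varphi_{cv}(z-c\alpha)$. The Fourier transform of $(f_v-1)\varphi_w$ at $k/c$ is therefore
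$$\big(\hat\nu(k)-\hat\Phi(k)\big)e^{-|k|^2/(4\xi)}.$$
Setting $k_*^2=2\xi(\ell-\sqrt\ell)$, we obtain
$$|\hat\nu(k)-\hat\Phi(k)|\le C_we^{-\sqrt\ell/2}\qquad(|k|\le k_*).\tag{22}$$

Take $F$ as in (10). Using first $\hat F\ge0$, and then $F\le0$ outside the unit disc,
$$k_*^2\hat F(0)\sum_\alpha\nu(\alpha)^2\le\int F(k/k_*)|\hat\nu(k)|^2d^2k\le\int_{|k|\le k_*}F(k/k_*)|\hat\nu(k)|^2d^2k.$$
By (22), dominated convergence and Plancherel's theorem, the right side tends to $(2\pi)^2F(0)\|\Phi\|_2^2$. Likewise, (22) and $|\hat\nu|\le1$ give
$$\sum_\alpha\nu(\alpha)\Phi(\alpha)=(2\pi)^{-2}\int\hat\nu\,\hat\Phi\longrightarrow\|\Phi\|_2^2.$$
Both limits are uniform in $\mu$. Cauchy–Schwarz now yields
$$\sum_{\alpha\in\mathcal A}\frac{\Phi(\alpha)^2}{\|\Phi\|_2^2}\ge(1-o(1))\frac{k_*^2\hat F(0)}{(2\pi)^2F(0)}=(1-o(1))\,2\varrho\xi\ell.$$
Since $\Phi^2/\|\Phi\|_2^2=\varphi_{(v+w)/2}$, this is (11).

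For (12), restrict (22) to a coordinate axis and repeat the argument for the corresponding marginal of $\nu$. Use $\phi_{v+w}$ in place of $\Phi$ and $F(k)=(1-|k|)_+$. This function has $\hat F\ge0$ and $F(0)=\hat F(0)=1$, so the final bound is $(1-o(1))k_*/(2\pi)$. ∎

## References

[1] F. Grosshans and P. Grangier, "Continuous variable quantum cryptography using coherent states," *Phys. Rev. Lett.* 88, 057902, 2002.

[2] M. A. Dias and F. M. de Assis, "Amplitude-phase modulated CVQKD protocol," arXiv:2106.08357, 2021.

[3] M. Almeida et al., "Secret key rate of multi-ring M-APSK continuous variable quantum key distribution," *Opt. Express* 29, 2021.

[4] S. Kim and J. Heo, "Ring optimized M-APSK modulation for discrete modulated CV-QKD," arXiv:2608.01723, 2026.

[5] M. N. Notarnicola et al., "Probabilistic amplitude shaping for continuous-variable quantum key distribution with discrete modulation over a wiretap channel," arXiv:2211.05688, 2022.

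[6] A. Denys, P. Brown and A. Leverrier, "Explicit asymptotic secret key rate of continuous-variable quantum key distribution with an arbitrary modulation," *Quantum* 5, 540, 2021.

[7] F. Lacerda, J. M. Renes and V. B. Scholz, "Coherent-state constellations and polar codes for thermal Gaussian channels," *Phys. Rev. A* 95, 062343, 2017.

[8] E. Kaur, S. Guha and M. M. Wilde, "Asymptotic security of discrete-modulation protocols for continuous-variable quantum key distribution," *Phys. Rev. A* 103, 012412, 2021.

[9] Y. Wu and S. Verdú, "The impact of constellation cardinality on Gaussian channel capacity," *Proc. Allerton Conf.*, 620–628, 2010.

[10] Y. Ma, Y. Wu and P. Yang, "On the best approximation by finite Gaussian mixtures," arXiv:2404.08913, 2024.

[11] L. Barletta and A. Dytso, "Fisher information and support complexity of Gaussian mixtures," arXiv:2610.21726, 2026.

[12] OpenAI, "A sharp Fourier certificate for planar circle packing," preprint, github.com/openai/math, September 2026.

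[13] H. Cohn and N. Elkies, "New upper bounds on sphere packings I," *Ann. Math.* 157, 689–714, 2003.

[14] C. Ling, L. Luzzi, J.-C. Belfiore and D. Stehlé, "Semantically secure lattice codes for the Gaussian wiretap channel," *IEEE Trans. Inf. Theory* 60, 2014.

[15] A. Campello, D. Dadush and C. Ling, "AWGN-goodness is enough: capacity-achieving lattice codes based on dithered probabilistic shaping," *IEEE Trans. Inf. Theory* 65, 2019.

[16] P. J. Bickel, "Minimax estimation of the mean of a normal distribution when the parameter space is restricted," *Ann. Statist.* 9, 1301–1309, 1981.

[17] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory* 51, 1261–1282, 2005.

[18] G. De Palma and S. Huber, "The conditional entropy power inequality for quantum additive noise channels," *J. Math. Phys.* 59, 122201, 2018.

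[19] S. D. Personick, "Application of quantum estimation theory to analog communication over quantum channels," *IEEE Trans. Inf. Theory* 17, 240–246, 1971.

[20] M. Berta, V. B. Scholz and M. Tomamichel, "Rényi divergences as weighted non-commutative vector-valued $L_p$-spaces," *Ann. Henri Poincaré* 19, 1843–1867, 2018.

[21] G. Pisier, "Probabilistic methods in the geometry of Banach spaces," *Lecture Notes in Math.* 1206, 167–241, 1986.
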